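\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}

\title[Quotient graphs of quasi-Sturmian colorings]{Quotient graphs of quasi-Sturmian colorings:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A coloring of a regular tree is quasi-Sturmian if it has $n+c$ colored balls of radius $n$ for all large $n$. Kim, Lee, Lim and Sim proved that its quotient graph is a finite graph with a ray attached when the coloring is of bounded type, and a ray or a line otherwise. We give a self-contained proof of about one page, by following the partitions of the quotient graph defined by the colored balls. The same partitions give short proofs of the induction algorithm and of the characterization of bounded type.
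\end{abstract}

\maketitle

\section{Introduction}

The factor complexity of an infinite word counts its subwords of each length. By a theorem of Morse and Hedlund \cite{MH}, a word that is not eventually periodic has at least $n+1$ subwords of length $n$. The words attaining this bound are called Sturmian. Those whose complexity is eventually $n+c$ are called quasi-Sturmian, and Cassaigne \cite{Ca} described them in terms of morphic images of Sturmian words.

Kim and Lim \cite{KL} carried factor complexity over to trees. Let $T$ be the $d$-regular tree, where $d\ge2$. A \emph{coloring} is a map $\phi$ from the vertex set $VT$ to a finite alphabet.

\begin{defn}
Let $\B_n(u)$ be the closed ball of radius $n$ about $u\in VT$. A \emph{colored $n$-ball} is such a ball up to isomorphisms preserving the center and the colors. The number $b(n)$ of colored $n$-balls is the \emph{factor complexity} of $\phi$.
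\end{defn}

Let $\Gamma$ be the group of automorphisms of $T$ that preserve $\phi$. The vertices of the \emph{quotient graph} $X=\Gamma\backslash T$ are the $\Gamma$-orbits in $VT$. Any lift of $x\in VX$ has the same number $i(x,y)$ of neighbors lying over $y\in VX$, and $X$ has an edge $[x,y]$ when $i(x,y)>0$. The graph $X$ is connected and locally finite. If it is finite, $\phi$ is called \emph{periodic}. Our graphs may have a loop at any vertex, and we disregard loops when speaking of degrees, paths, rays, lines and cycles.

\begin{defn}
A coloring is \emph{quasi-Sturmian} if there is $N_0\ge0$ such that
\begin{equation}\label{eq:qs}
b(n+1)-b(n)=1\qquad\text{for all }n\ge N_0.
\end{equation}
We take the least such $N_0$.
\end{defn}

A colored $n$-ball is \emph{special} if it extends to more than one colored $(n+1)$-ball. The \emph{type set} $\Lambda_x$ of $x\in VX$ consists of those $n\ge0$ for which the $n$-ball about a lift of $x$ is special. If it is finite, its maximum is the \emph{maximal type} $\tau(x)$, with $\max\emptyset=-1$. The coloring is of \emph{bounded type} if some type set is finite, and of \emph{unbounded type} otherwise.

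For Sturmian colorings, that is, for $b(n)=n+2$, the quotient graph is a ray or a line \cite{KL}. Kim, Lee, Lim and Sim extended this result as follows; see Theorem~1.3 of \cite{KLLS} and its detailed forms, Proposition~2.4 and Theorem~2.12.

\begin{thm}[Quotient graphs of quasi-Sturmian colorings]\label{thm:main}
Let $\phi$ be a quasi-Sturmian coloring.
\begin{enumerate}
\item Suppose that $\phi$ is of bounded type. Then every type set is finite. Put $N_1=\max\{N_0,\min_x\tau(x)\}$, and let $G$ be the subgraph of $X$ induced on the vertices with $\tau\le N_1$. Then $G$ is finite, each $n\ge N_1$ is the maximal type of exactly one vertex $x_n$, and $X$ is the union of $G$ and the ray $x_{N_1},x_{N_1+1},x_{N_1+2},\dots$.
\item If $\phi$ is of unbounded type, then $X$ is a ray or a bi-infinite line.
\end{enumerate}
\end{thm}

The aim of this paper is a simpler proof of this theorem. The proof of (1) in \cite{KLLS} starts from two results of \cite{KL}: bounded type passes from one vertex to all, and special balls of a given radius occur with bounded gaps. The latter rests on a decomposition of balls into branches. It then shows that a large maximal type determines the vertex, and finally compares the maximal types of adjacent vertices in a three-part lemma \cite[Lemmas~2.1 and~2.3]{KLLS}.

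We replace this chain by one observation. Group the vertices of $X$ into classes according to their colored $n$-balls, and ask \emph{which classes are finite}. Once a finite class exists, the union of the finite classes grows at every step, so some infinite class splits. By \eqref{eq:qs} this is the only splitting available. Hence the finite classes never split again and are single vertices. They appear one at a time, and they form the ray.

For (2) we keep the step in \cite[Proposition~2.11]{KLLS} that passes to a neighbor and back, and we use it to bound the size of a $1$-ball of $X$ directly by $b(n+2)-b(n-1)=3$. This part is a shortening of the known argument. Sequences of partitions in which one class splits at each step have been used before, by Berstel, Boasson, Carton and Fagnot \cite{BBCF} for rooted Sturmian trees and by Kiefer and McKay \cite{KM} for color refinement on finite graphs.

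We also reprove two companion results of \cite{KLLS}, neither of which is needed for Theorem~\ref{thm:main}. The first concerns the \emph{factor graph} $\G_n$ of \cite{KL2}. Its vertices are the colored $n$-balls, two of them being joined if they occur with adjacent centers. For $n\ge N_0$, let $S_n$ be the unique special $n$-ball, let $A_{n+1},B_{n+1}$ be its two extensions, and let $C_n$ be the central $n$-ball of $S_{n+1}$. The coloring is \emph{acyclic} if, for every $n>N_0$, no cycle of $\G_n$ passes through $S_n$. At each $n>N_0$ exactly one of the following cases holds:
\begin{itemize}
\item[(O)] $S_n=C_n\in\{A_n,B_n\}$;
\item[(I)] $S_n\ne C_n$, and at least one of them lies in $\{A_n,B_n\}$;
\item[(II)] $S_n,A_n,B_n,C_n$ are distinct;
\item[(III)] $S_n=C_n\notin\{A_n,B_n\}$.
\end{itemize}

\begin{thm}[Induction algorithm]\label{thm:induction}
Let $\phi$ be an acyclic quasi-Sturmian coloring and let $n>N_0$.
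\begin{enumerate}
\item The graph $\G_n$ is a tripod with center $S_n$ in case \textup{(II)} and a path in the other cases. In case \textup{(III)}, $S_n$ has degree $2$. Here, if $\phi$ is of bounded type and $|VG|>1$, the copy of $G$ in $\G_n$ is first contracted to a vertex.
\item Suppose that \textup{(I)} or \textup{(II)} holds at $n$, and that the component of $C_n$ in $\G_n-S_n$ has $m$ vertices. Then \textup{(II)} holds at $n+k$ for $0<k<m$, and \textup{(I)} or \textup{(III)} holds at $n+m$.
\item If \textup{(III)} holds at $n$, then \textup{(I)} holds at $n+1$.
\end{enumerate}
\end{thm}

This is \cite[Theorem~1.4]{KLLS}, with the range of $k$ given in \cite[Proposition~3.10]{KLLS} and with two qualifications made explicit. The graph $G$ need not be a path, which explains the contraction. Case (O), which is set aside in \cite[Section~3.2]{KLLS}, can occur, but by (2) and (3) only on an initial interval of radii, possibly an infinite one.

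The second result is \cite[Theorem~1.5]{KLLS}. For a subgraph $G$ of $X$, write $\widetilde G$ for its preimage in $T$.

\begin{thm}[Colorings of bounded type]\label{thm:bounded}
A coloring is quasi-Sturmian of bounded type if and only if $X$ has a finite connected subgraph $G$ such that $X-G$ is a ray and the coloring of each component of $T-\widetilde G$ extends to a periodic coloring of $T$.
\end{thm}

Section~\ref{sec:quotient} contains the entire proof of Theorem~\ref{thm:main}. Theorems~\ref{thm:induction} and~\ref{thm:bounded} are proved in Sections~\ref{sec:factor} and~\ref{sec:bounded}. The only outside result used is K\H{o}nig's lemma. We do not treat the recurrence functions studied in the last section of \cite{KLLS}.

\section{Quotient graphs of quasi-Sturmian colorings}\label{sec:quotient}

For $x,x'\in VX$, write $x\sim_n x'$ if their lifts have the same colored $n$-ball. We call the equivalence classes \emph{$n$-classes} and identify them with the colored $n$-balls. Note that they are subsets of $VX$, not of $VT$. There are $b(n)$ of them, and each is a union of $(n+1)$-classes. An $n$-class is special exactly when it \emph{splits}, that is, contains more than one $(n+1)$-class.

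We need two elementary facts, both familiar from \cite{KL}.

\begin{lem}\label{lem:basic}
The following hold for any coloring.
\begin{enumerate}
\item If $x\sim_{n+1}x'$ and $y$ is a neighbor of $x$, then $x'$ has a neighbor $y'\sim_n y$.
\item If $x\sim_n x'$ for all $n$, then $x=x'$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u,u'$ be lifts of $x,x'$.

(1) Let $v$ be a neighbor of $u$ over $y$. A color-preserving isomorphism $f:\B_{n+1}(u)\to\B_{n+1}(u')$ maps $\B_n(v)$ onto $\B_n(f(v))$. Take for $y'$ the orbit of $f(v)$.

(2) For each $n$, the color-preserving isomorphisms $\B_n(u)\to\B_n(u')$ form a nonempty finite set. By K\H{o}nig's lemma we can choose one for each $n$, compatibly with restriction. Their union is an element of $\Gamma$ taking $u$ to $u'$.
\end{proof}

In the rest of this section $\phi$ is quasi-Sturmian. Then $X$ is infinite, because $b$ is unbounded. Condition \eqref{eq:qs} says that for $n\ge N_0$ exactly one $n$-class, namely $S_n$, splits, and that it splits into two parts.

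\subsection{Colorings of bounded type}

\begin{prop}\label{prop:bounded}
The coloring $\phi$ is of bounded type if and only if there is a finite $n$-class for some $n$. In that case the conclusions of Theorem~\ref{thm:main}\,(1) hold.
\end{prop}

\begin{proof}
If $\Lambda_x$ is finite, then the $n$-class of $x$ is eventually constant, hence eventually equal to $\{x\}$ by Lemma~\ref{lem:basic}\,(2).

Now assume that some class is finite. Let $F_n$ be the union of the finite $n$-classes, so that $F_n$ is finite and $F_n\subset F_{n+1}$. If $x$ has a neighbor in a finite $n$-class $D$, then by Lemma~\ref{lem:basic}\,(1) the whole $(n+1)$-class of $x$ consists of neighbors of $D$, and is therefore finite. Thus
\begin{equation}\label{eq:spread}
\text{every neighbor of a vertex of $F_n$ lies in $F_{n+1}$.}
\end{equation}
In particular, the sets $F_n$ exhaust $VX$.

Let $M\ge N_0$ be least with $F_{M+1}\ne\emptyset$, and let $n\ge M$. As $X$ is infinite and connected, some edge leaves $F_{n+1}$, so $F_{n+1}\ne F_n$ by \eqref{eq:spread}. Hence an infinite $n$-class contains a finite $(n+1)$-class. This $n$-class must be $S_n$, and its other part is infinite. It follows that $F_{n+1}\setminus F_n$ is a single $(n+1)$-class, and that no finite $n$-class splits.

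This holds for every $n\ge M$. So a finite $n$-class with $n\ge M$ never splits again, and is a single vertex by Lemma~\ref{lem:basic}\,(2). Therefore $\tau<M$ on $F_M$, and
\begin{equation}\label{eq:one}
F_{n+1}\setminus F_n=\{x_n\}\quad\text{with}\quad\tau(x_n)=n\qquad(n\ge M).
\end{equation}
By \eqref{eq:spread}, an edge leaving $F_{n+1}$ cannot start in $F_n$ and must end in $F_{n+2}$. Thus $[x_n,x_{n+1}]$ is the one and only edge leaving $F_{n+1}$. Consequently $X$ is the finite graph induced on $F_{M+1}$ with the ray $x_M,x_{M+1},\dots$ attached.

It remains to identify $M$. If $M=N_0$, then $\min\tau\le\tau(x_M)=N_0$. If $M>N_0$, then $F_M=\emptyset$ and $\min\tau=M$. In both cases $M=N_1$, and so $F_{M+1}=VG$.
\end{proof}

\subsection{Colorings of unbounded type}

\begin{prop}\label{prop:unbounded}
If $\Lambda_x$ is infinite, then $x$ has degree at most $2$.
\end{prop}

\begin{proof}
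By Lemma~\ref{lem:basic}\,(2), we can choose $n\in\Lambda_x$ with $n>N_0$ so large that the vertices within distance $2$ of $x$ lie in distinct $(n-1)$-classes. Choose $x'$ with $x'\sim_n x$ and $x'\not\sim_{n+1}x$.

Let $y$ be a neighbor of $x$. By Lemma~\ref{lem:basic}\,(1), $x'$ has a neighbor $y'\sim_{n-1}y$. If $y'\sim_{n+2}y$, the same lemma gives a neighbor $z$ of $y$ with $z\sim_{n+1}x'$. Then $z\sim_n x$, so $z=x$ by the choice of $n$, contrary to the choice of $x'$. Hence $y'\not\sim_{n+2}y$.

Thus the $(n-1)$-classes of $x$ and of its neighbors each contain at least two $(n+2)$-classes. There are $1+\deg x$ of these classes, so
\[
1+\deg x\le b(n+2)-b(n-1)=3.\qedhere
\]
\end{proof}

An infinite connected graph with all degrees at most $2$ is a ray or a line. This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
We have not used that $T$ is a tree or that it is regular. Theorem~\ref{thm:main} therefore holds for colorings of any connected locally finite graph, if balls are compared as rooted induced subgraphs and $X$ is the adjacency graph of the orbits.
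\end{remark}

\section{Evolution of factor graphs}\label{sec:factor}

Say that two subsets of $VX$, possibly equal, \emph{touch} if some edge or loop joins a vertex of one to a vertex of the other. Then $\G_n$ is the graph of this relation on the $n$-classes. For a quasi-Sturmian coloring and $n\ge N_0$, we have $S_n=A_{n+1}\sqcup B_{n+1}$ and $S_{n+1}\subset C_n$. As no other $n$-class splits,
\begin{equation}\label{eq:same}
\G_{n+1}-\{A_{n+1},B_{n+1}\}=\G_n-S_n.
\end{equation}

\subsection{Preliminaries}

For $D\subset VX$, put $i(x,D)=\sum_{y\in D}i(x,y)$. The next lemma is the standard fact that the classes of balls in a tree are computed by color refinement. Its proof uses branches as in \cite[Section~2]{KL}.

\begin{lem}\label{lem:refine}
For any coloring, let $x\sim_n x'$. Then $x\sim_{n+1}x'$ if and only if $i(x,D)=i(x',D)$ for every $n$-class $D$.
\end{lem}

\begin{proof}
Necessity follows from the proof of Lemma~\ref{lem:basic}\,(1), since $f$ is a bijection on neighbors.

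For sufficiency, use $\sim_k$ also for vertices of $T$. Given an edge $(u,v)$, let $H_k(u,v)$ be the colored tree, rooted at $v$, formed by the vertices of $\B_k(v)$ that are closer to $v$ than to $u$. We claim that $H_k(u,v)\cong H_k(u',v')$ whenever $u\sim_k u'$ and $v\sim_k v'$. This is clear for $k=0$. For $k>0$, the ball $\B_k(v)$ consists of $v$ and the branches $H_{k-1}(v,w)$, where $w$ runs over the neighbors of $v$. Deleting $H_{k-1}(v,u)$ leaves $H_k(u,v)$. The multisets of branches at $v$ and $v'$ agree up to isomorphism, and the deleted branches are isomorphic by induction. The claim follows.

Now let $u,u'$ be lifts of $x,x'$. The hypothesis gives a bijection $v\mapsto v'$ between their neighbors with $v\sim_n v'$. The isomorphisms $H_n(u,v)\cong H_n(u',v')$ together give $\B_{n+1}(u)\cong\B_{n+1}(u')$.
\end{proof}

With K\H{o}nig's lemma, the claim also shows that edges of $T$ with the same endpoints in $X$ lie in one $\Gamma$-orbit. So no multiple edges were lost in our description of $\Gamma\backslash T$.

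\subsection{Acyclic quasi-Sturmian colorings}

The whole algorithm follows from a description of the neighbors of $S_n$. The count in (1) below appears in \cite{KL2,KLLS,KM}, and the $4$-cycle in (2) is that of \cite[Proposition~3.8]{KLLS}.

\begin{lem}\label{lem:neighbors}
Let $\phi$ be an acyclic quasi-Sturmian coloring and let $n>N_0$.
\begin{enumerate}
\item One of $A_{n+1},B_{n+1}$ touches $A_n$, and the other touches $B_n$.
\item Apart from $S_n$ itself, the neighbors of $S_n$ in $\G_n$ form the set $\{A_n,B_n,C_n\}\setminus\{S_n\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Lemma~\ref{lem:refine}, $i(\cdot,D)$ is constant on $S_n$ for each $(n-1)$-class $D$. This applies to $D=A_n\cup B_n$ and to every $n$-class other than $A_n,B_n$. By the same lemma, the two parts of $S_n$ must differ in some count. So one has the larger value of $i(\cdot,A_n)$, and the other has the larger value of $i(\cdot,B_n)$.

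(2) By (1), $S_n$ touches $A_n$ and $B_n$. By (1) at $n+1$, it touches $S_{n+1}$, hence $C_n$. Suppose that it touches an $n$-class $D\notin\{A_n,B_n,C_n,S_n\}$. Then $D$ is an $(n+1)$-class different from $A_{n+1},B_{n+1},S_{n+1}$. It touches both $A_{n+1}$ and $B_{n+1}$, since $i(\cdot,D)$ is constant on $S_n$. So does $S_{n+1}$, by (1) at $n+1$. Thus $S_{n+1},A_{n+1},D,B_{n+1}$ form a $4$-cycle in $\G_{n+1}$, or a triangle if $S_{n+1}\in\{A_{n+1},B_{n+1}\}$. This contradicts acyclicity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:induction}]
(1) An $n$-class $D\ne S_n$ is also an $(n+1)$-class. By Lemma~\ref{lem:basic}\,(1), its degree in $\G_n$ is at most the degree in $X$ of any $x\in D$. If $X$ is a ray or a line, all vertices of $\G_n$ except $S_n$ therefore have degree at most $2$.

If $\phi$ is of bounded type and $|VG|>1$, then $F_M\ne\emptyset$ in the proof of Proposition~\ref{prop:bounded}, so $M=N_0<n$. The vertices of $G$ are then one-element $n$-classes. They form a copy of $G$ which avoids $S_n$ and is joined to the rest of $\G_n$ by one edge. Contracting it gives the same degree bound, creates no cycle, and does not change the degree of $S_n$.

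In either situation the graph is connected and has no cycle through $S_n$. It thus consists of paths issuing from $S_n$ and otherwise disjoint. By Lemma~\ref{lem:neighbors}\,(2), their number is three in case (II), two in case (III), and at most two in the other cases.

(2) Since $C_n\ne S_n$, the class $C_n$ does not split. So $S_{n+1}=C_n$, and this class differs from $A_{n+1}$ and $B_{n+1}$. Let $L$ be its component in the graph \eqref{eq:same}. We apply Lemma~\ref{lem:neighbors}\,(2) at $n+1$.

If $m=1$, we get $C_{n+1}\in\{A_{n+1},B_{n+1},S_{n+1}\}$, which is case (I) or (III). If $m>1$, then $S_{n+1}$ has a neighbor in $L-S_{n+1}$, and this can only be $C_{n+1}$. So (II) holds at $n+1$, and $S_{n+1}$ has degree one in $L$. By acyclicity, no other vertex of $L$ touches $S_n$. Hence $L-S_{n+1}$ is the component of $C_{n+1}$ in $\G_{n+1}-S_{n+1}$. It has $m-1$ vertices, and we conclude by induction on $m$.

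(3) Here $S_{n+1}$ is $A_{n+1}$ or $B_{n+1}$. By Lemma~\ref{lem:neighbors}\,(1), it touches some $D\in\{A_n,B_n\}$. As $D\ne S_n$, this is an $(n+1)$-class different from $A_{n+1}$ and $B_{n+1}$. Lemma~\ref{lem:neighbors}\,(2) gives $C_{n+1}=D\ne S_{n+1}$, which is case (I).
\end{proof}

\section{Quasi-Sturmian colorings of bounded type}\label{sec:bounded}

We now prove Theorem~\ref{thm:bounded}. The periodic extension is the one constructed in \cite[Lemma~4.2]{KLLS}. For the converse we count classes and apply Proposition~\ref{prop:bounded}.

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Let $\phi$ be quasi-Sturmian of bounded type. The graph $G$ of Theorem~\ref{thm:main} is connected, since only one edge leaves it, and $X-G$ is a ray. Put $n=N_1$ and let $Z$ be the set of infinite $n$-classes. By \eqref{eq:one}, their union is $\{x_k:k\ge n\}$, and $D\setminus\{x_n\}$ is an $(n+1)$-class for each $D\in Z$. So for $D,E\in Z$ the number $j(D,E)=i(x,E)$ does not depend on $x\in D\setminus\{x_n\}$. Taking $x=x_k$ with $k\ge n+2$ shows that
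\[
\sum_{E\in Z}j(D,E)=d,\qquad\text{and}\qquad j(D,E)>0\ \Longrightarrow\ j(E,D)>0.
\]

Let $Y$ be a component of $T-\widetilde G$. Label its vertices and their neighbors by their $n$-classes. The following rule then holds on $Y$: a vertex labeled $D$ has exactly $j(D,E)$ neighbors labeled $E$. We extend the labeling outward from $Y$. A vertex $w\notin Y$ labeled $D$ has one neighbor closer to $Y$, say with label $E$. The rule at that neighbor gives $j(E,D)>0$, hence $j(D,E)>0$. So the other $d-1$ neighbors of $w$ can be labeled to make the rule hold at $w$.

Once the rule holds on all of $T$, any two vertices with the same label are related by a label-preserving automorphism, built sphere by sphere. Replacing each label by the color of its center gives a periodic extension of $\phi|_Y$.

Conversely, suppose that $G$ is as in the statement. If $b(n+1)=b(n)$ for some $n$, then by Lemma~\ref{lem:refine} no class ever splits again, and $X$ is finite by Lemma~\ref{lem:basic}\,(2). Since $X$ is infinite, $b(n)-n$ is nondecreasing.

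Fix a component $Y$ of $T-\widetilde G$, and let $p$ be the number of vertices in the quotient graph of a periodic extension of $\phi|_Y$. By lifting paths we see that $Y$ projects onto $X-G$. So each vertex at distance more than $n$ from $G$ has a lift whose $n$-ball lies in $Y$, and such vertices meet at most $p$ of the $n$-classes. Since $X-G$ is a ray and $X$ is locally finite, there are at most $n+O(1)$ other vertices. Thus $b(n)-n$ is bounded, hence eventually constant, and $\phi$ is quasi-Sturmian.

Finally, every infinite $n$-class contains a vertex at distance more than $n$ from $G$, so there are at most $p$ infinite $n$-classes. Once $b(n)>p$ there is a finite one, and $\phi$ is of bounded type by Proposition~\ref{prop:bounded}.
\end{proof}

\end{document}
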